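# Separating scalar and vectorial countdown μ-calculus without games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kołodziejski and Klin that the countdown μ-calculus is more expressive than its scalar fragment. The proof uses their separating model and allows arbitrary ordinals, arbitrary nesting and unguarded variables. It proceeds by induction on formulas and needs neither games nor automata.

## 1 Introduction

In the modal μ-calculus [7], simultaneous recursion is only a convenience: by the Bekić principle, a fixpoint of a tuple of formulas can be computed one variable at a time [2]. This changes when the iteration is cut off at a prescribed ordinal. Hella, Kuusisto and Rönnholm [5] studied such a semantics for scalar formulas, with one bound for all operators. The *countdown μ-calculus* of Kołodziejski and Klin [6] gives each operator its own bound and admits tuples. They proved that in this logic tuples cannot be eliminated [6, Section 6.2].

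Their proof, the only one we know of, goes through countdown games and injectively ranked automata. It passes to guarded formulas and constructs strategies that ignore the counters during finite phases of a play. It then rebuilds these strategies, with the help of two auxiliary games, to bound the length of one such phase.

We prove the same theorem directly from the inductive semantics. The separating model consists of an infinite chain and a twin for each point of the chain, and the argument has two steps. The first concerns the chain alone: if all variables hold on a long interval, then a formula that holds anywhere far enough up the chain holds on all but a bounded initial part of that interval. The second step transfers truth from a point to its twin. A scalar operator binds its variable to approximations of the very set it defines, so the first step supplies the hypothesis needed to continue the induction under the binder.

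The model, the separating sentence, the restriction to limit ordinals and the reduction to a single implication come from [6]. So does the observation that the growth of successor sets along the chain makes truth values eventually constant, which is proved there with strategies. Our Proposition 7 uses the classical argument for guarding formulas (see [4, 7]). It is also a consequence of the collapse of the μ-calculus over Gödel–Löb frames [1, 3], but we include a direct proof. No result of [6] is assumed.

## 2 Preliminaries

**Fixpoints.** The approximants of a monotone map $F:\mathcal P(M)\to\mathcal P(M)$ are

$$F^\alpha_\mu=\bigcup_{\beta<\alpha}F(F^\beta_\mu),\qquad F^\alpha_\nu=\bigcap_{\beta<\alpha}F(F^\beta_\nu).$$

The first sequence increases from $\emptyset$ to the least fixpoint $F^\infty_\mu$. The second decreases from $M$ to the greatest fixpoint $F^\infty_\nu$. In both, each successor stage is the image of the previous stage under $F$. We count $\infty$ as a limit, with $\beta<\infty$ ranging over all ordinals.

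A monotone sequence in a finite partial order is eventually constant. In particular:

> (F) If $\alpha$ is a limit and $S$ is finite, then $F^\beta_\mu\cap S=F^\alpha_\mu\cap S$ for all large enough $\beta<\alpha$, and likewise for $\nu$.

**Countdown μ-calculus.** A model is a set $M$ of points with a relation $\xrightarrow{\tau}$ for each action $\tau$. *Scalar formulas* are generated by

$$\varphi::=x\mid\top\mid\bot\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle\tau\rangle\varphi\mid[\tau]\varphi\mid\mu^\alpha x.\varphi\mid\nu^\alpha x.\varphi,$$

where $\alpha$ is an ordinal or $\infty$. A valuation $V$ assigns a set of points to each variable. The set $[\![\varphi]\!]^V$ is defined as in modal logic, with the additional clause

$$[\![\eta^\alpha x.\psi]\!]^V=F^\alpha_\eta,\qquad\text{where }\eta\in\{\mu,\nu\}\text{ and }F(Y)=[\![\psi]\!]^{V[x\mapsto Y]}.$$

It is monotone in $V$. A formula is *classical* if all its superscripts are $\infty$, and we then omit them. Dualizing all constants, connectives, modalities and operators of a scalar sentence gives a scalar sentence that defines the complement.

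The *vectorial* calculus also has formulas $\eta^\alpha_k(x_1,\dots,x_n).(\psi_1,\dots,\psi_n)$. Here the approximants are computed in $\mathcal P(M)^n$, and the $k$-th component of stage $\alpha$ is taken.

**Limit superscripts.** We have $\mu^0x.\psi\equiv\bot$, $\nu^0x.\psi\equiv\top$ and $\eta^{\alpha+1}x.\psi\equiv\psi[x\mapsto\eta^\alpha x.\psi]$. Applying these equivalences to innermost operators first turns any scalar formula into a scalar formula whose superscripts are all limits. From now on we assume this form.

**Locality.** A formula only sees the points reachable by its own actions.

**Proposition 1.** *Let $S\subseteq M$ be closed under $\tau$-successors for every action $\tau$ occurring in $\varphi$. Then $[\![\varphi]\!]^V\cap S$ is the meaning of $\varphi$ in the submodel induced by $S$, under the valuation $x\mapsto V(x)\cap S$.*

*Proof.* Restriction to $S$ commutes with arbitrary unions and intersections, and with the modalities occurring in $\varphi$. The claim follows by induction on $\varphi$, with an inner induction on approximants. ∎

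## 3 Scalar formulas are weaker

### 3.1 The separating model

Let $\mathcal M$ be the model of [6]. It has actions $\mathsf a,\mathsf b$, points $m_i,n_i$ for $i<\omega$, and the following edges:

- $m_i\xrightarrow{\mathsf a}m_j$, $\;n_i\xrightarrow{\mathsf a}m_j$ and $n_i\xrightarrow{\mathsf b}m_j$ whenever $j<i$;
- $m_i\xrightarrow{\mathsf b}m_j$ for all $i,j$.

We call $K=\{m_i\mid i<\omega\}$ the *chain*, and write $[N,i)$ for $\{m_j\mid N\le j<i\}$, allowing $i=\omega$.

Consider the vectorial sentence

$$\chi=\nu^\omega_1(x_1,x_2).(\langle\mathsf b\rangle x_2,\langle\mathsf a\rangle x_2).$$

At stage $k<\omega$ the second component is $\{m_i,n_i\mid i\ge k\}$. Hence at stage $k+1$ the first component is $K\cup\{n_i\mid i>k\}$. So $\chi$ holds at every $m_i$ and at no $n_i$.

**Theorem 2** (Kołodziejski and Klin). *For every scalar sentence $\varphi$ and all but finitely many $i<\omega$,*

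$$m_i\in[\![\varphi]\!]\iff n_i\in[\![\varphi]\!].$$

*In particular, no scalar sentence is equivalent to $\chi$.*

Say that a valuation $V$ *covers* a set $I$ if $I\subseteq V(x)$ for every variable $x$. The one fact we need about the chain is the following.

**Lemma 3.** *For every scalar formula $\varphi$ and every $N<\omega$ there is a finite $N'\ge N$ such that, for all $i<\omega$ and all $V$ covering $[N,i)$,*

$$[\![\varphi]\!]^V\cap[N',\omega)\neq\emptyset\quad\Longrightarrow\quad[N',i)\subseteq[\![\varphi]\!]^V.$$

We prove it in Section 4, after deriving the theorem from it.

### 3.2 From a point to its twin

Call a set $Y$ of points *$i$-closed* if $m_i\in Y$ implies $n_i\in Y$. Arbitrary unions and intersections of $i$-closed sets are $i$-closed.

**Lemma 4.** *For every scalar formula $\varphi$ and every $N<\omega$, all large enough $i$ have the following property: if $V$ covers $[N,i)$ and every $V(x)$ is $i$-closed, then $[\![\varphi]\!]^V$ is $i$-closed.*

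*Proof.* We use induction on $\varphi$, for all $N$ at once. Variables, constants, $\vee$ and $\wedge$ are immediate. Formulas beginning with $\langle\mathsf a\rangle$, $[\mathsf a]$ or $[\mathsf b]$ always define $i$-closed sets, since $n_i$ has the same $\mathsf a$-successors as $m_i$ and its $\mathsf b$-successors are among those of $m_i$.

Let $\varphi=\langle\mathsf b\rangle\psi$. Take $N'$ from Lemma 3 for $\psi$ and $N$, and let $i>N'$. If $\varphi$ holds at $m_i$, then $\psi$ holds at some $m_j$. Either $j<N'$, or by Lemma 3 the formula $\psi$ also holds at $m_{N'}$. In both cases $\psi$ holds at a $\mathsf b$-successor of $n_i$.

Let $\varphi=\eta^\alpha x.\psi$. Take $N'$ from Lemma 3 for $\varphi$ and $N$. Let $i\ge N'$ be large enough for the induction hypothesis for $\psi$ and $N'$, and put $I=[N',i)$. Given $V$ as in the statement, write $F(Y)=[\![\psi]\!]^{V[x\mapsto Y]}$ and $X^\beta=F^\beta_\eta$. Since $V$ covers $I$, the induction hypothesis gives:

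$$\text{if }Y\supseteq I\text{ is }i\text{-closed, then }F(Y)\text{ is }i\text{-closed.}\tag{$*$}$$

Suppose that $m_i\in X^\alpha=[\![\varphi]\!]^V$. By Lemma 3 we have $I\subseteq X^\alpha$. We must show that $n_i\in X^\alpha$.

- If $\eta=\nu$, then every $X^\beta$ with $\beta\le\alpha$ contains $I$. By $(*)$ and induction on $\beta$, each $X^\beta=\bigcap_{\gamma<\beta}F(X^\gamma)$ is $i$-closed. Hence $n_i\in X^\alpha$.

- If $\eta=\mu$, take the least $\beta<\alpha$ with $m_i\in F(X^\beta)$, and put $Y=X^\beta\cup I$. By minimality $m_i\notin X^\beta$, so $Y$ omits $m_i$ and is $i$-closed. As $m_i\in F(Y)$, we get $n_i\in F(Y)$ from $(*)$. Since $I$ is finite, (F) gives $Y\subseteq X^\gamma$ for some $\gamma<\alpha$. Hence $n_i\in F(X^\gamma)\subseteq X^\alpha$. ∎

*Proof of Theorem 2.* Apply Lemma 4 to $\varphi$ and to its dual, with $N=0$ and the valuation that makes every variable true everywhere. ∎

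Scalarity is used in the step from $m_i\in X^\alpha$ to $I\subseteq X^\alpha$, which accounts for everything the operator binds. In a tuple, the membership of $m_i$ in one component says nothing about the others. Indeed, the first component of $\chi$ ends up as $K$ and the second as $\emptyset$.

## 4 Formulas on the chain

It remains to prove Lemma 3. The set $K$ is closed under all edges, so by Proposition 1 we may work in the submodel induced by $K$, and we do so throughout this section. There, a formula beginning with a $\mathsf b$-modality is true everywhere or nowhere. We first replace such formulas by constants, and then analyse what is left.

### 4.1 Removing the $\mathsf b$-modalities

A *reduct* of $\varphi$ is obtained by changing all superscripts to $\infty$ and replacing each outermost subformula that begins with $\langle\mathsf b\rangle$ or $[\mathsf b]$ by $\top$ or $\bot$. The choice is made separately for each occurrence. Thus $\varphi$ has finitely many reducts, and each is a classical formula without $\mathsf b$.

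For reducts of the same formula, write $\theta\le\theta'$ if $\theta'$ chooses $\top$ wherever $\theta$ does. This implies $[\![\theta]\!]^V\subseteq[\![\theta']\!]^V$ for every $V$.

**Example 5.** Let $y$ abbreviate $x\wedge\langle\mathsf a\rangle\top$, and consider $\nu^\omega x.\big(\langle\mathsf a\rangle y\vee([\mathsf a]\bot\wedge\langle\mathsf b\rangle y)\big)$. Its $k$-th approximant is $\{m_0\}\cup[k+1,\omega)$, so it defines $\{m_0\}$, although the greatest fixpoint is empty. The subformula $\langle\mathsf b\rangle y$ is true at every finite stage, and the reduct that replaces it by $\top$ does define $\{m_0\}$.

**Proposition 6.** *For every scalar formula $\varphi$, one can assign a reduct $\varphi_V$ to each valuation $V$ so that:*

1. $[\![\varphi]\!]^V=[\![\varphi_V]\!]^V$;
2. *if $V\subseteq V'$ pointwise, then $\varphi_V\le\varphi_{V'}$.*

*Proof.* We use induction on $\varphi$. Variables and constants are their own reducts, and the assignment commutes with $\vee$, $\wedge$, $\langle\mathsf a\rangle$ and $[\mathsf a]$. If $\varphi$ begins with a $\mathsf b$-modality, let $\varphi_V$ be $\top$ or $\bot$ according as $[\![\varphi]\!]^V$ is $K$ or $\emptyset$. Item 2 then follows from the monotonicity of the semantics.

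Let $\varphi=\mu^\alpha x.\psi$. Put $F(Y)=[\![\psi]\!]^{V[x\mapsto Y]}$ and $X^\beta=F^\beta_\mu$. By item 2 for $\psi$, the reducts

$$\theta_\beta=\psi_{V[x\mapsto X^\beta]}\qquad(\beta<\alpha)$$

form a nondecreasing sequence, so they are eventually equal to some $\theta$. Put $\varphi_V=\mu x.\theta$. Enlarging $V$ enlarges every $X^\beta$, hence every $\theta_\beta$, hence $\theta$. This gives item 2.

For item 1, let $G(Y)=[\![\theta]\!]^{V[x\mapsto Y]}$. By item 1 for $\psi$ and $\theta_\beta\le\theta$,

$$F(X^\beta)\subseteq G(X^\beta)\quad\text{for all }\beta<\alpha,\text{ with equality for all large enough }\beta<\alpha.$$

The inclusion shows, by induction on the stages, that $X^\alpha$ is contained in every fixpoint of $G$. It remains to see that $X^\alpha$ is itself a fixpoint of $G$.

Fix $S=[0,j)$ with $j<\omega$. This set is finite and closed under $\mathsf a$-successors. By (F), we can choose $\beta<\alpha$ so large that $F(X^\beta)=G(X^\beta)$ and both $X^\beta$ and $X^{\beta+1}$ agree with $X^\alpha$ on $S$. Then

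$$G(X^\alpha)\cap S=G(X^\beta)\cap S=X^{\beta+1}\cap S=X^\alpha\cap S,$$

where the first equality holds by Proposition 1, as $\mathsf b$ does not occur in $\theta$. Since $j$ was arbitrary, $G(X^\alpha)=X^\alpha$.

The case of $\nu^\alpha$ is dual: the sequences $X^\beta$ and $\theta_\beta$ are nonincreasing, and $X^\alpha$ is the greatest fixpoint of $G$. ∎

### 4.2 Classical formulas

**Proposition 7.** *Let $\theta$ be a classical formula without $\mathsf b$. If every $W(x)$ is finite or cofinite in $K$, then so is $[\![\theta]\!]^W$.*

*Proof.* Call a formula *flat* if it is built by $\vee$ and $\wedge$ from constants, variables and formulas beginning with $\langle\mathsf a\rangle$ or $[\mathsf a]$. Whatever follows the modality, a formula beginning with $\langle\mathsf a\rangle$ defines a final segment of $K$, and one beginning with $[\mathsf a]$ defines an initial segment. So the claim holds for flat formulas.

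It suffices to show, by induction, that $\theta$ is equivalent to a flat formula. Only the fixpoint operators need an argument. Let $\psi$ be flat, and obtain $\psi_0$ by replacing with $\bot$ the occurrences of $x$ that lie outside all modalities. Then $\psi\equiv\psi_0\vee(x\wedge\psi)$, so $\psi$ and $\psi_0$ have the same prefixed points in $x$. Therefore

$$\mu x.\psi\;\equiv\;\mu x.\psi_0\;\equiv\;\psi_0[x\mapsto\mu x.\psi_0],$$

and the last formula is flat. The case of $\nu$ is dual. ∎

### 4.3 Proof of Lemma 3

Fix $\varphi$ and $N$. Consider all sets $[\![\theta]\!]^W$, where $\theta$ is a reduct of $\varphi$ and $W$ covers $[N,\omega)$. There are finitely many of them, because there are finitely many reducts and only $2^N$ choices of $W(x)$ for each free variable $x$ of $\varphi$. By Proposition 7 each of these sets is finite or cofinite. Choose $N'\ge N$ so that each of them either contains $[N',\omega)$ or is disjoint from it.

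Now let $V$ cover $[N,i)$, and suppose that $[\![\varphi]\!]^V$ meets $[N',\omega)$. Put $\theta=\varphi_V$ and $W(x)=V(x)\cup[N,\omega)$. By Proposition 6 and monotonicity,

$$[\![\varphi]\!]^V=[\![\theta]\!]^V\subseteq[\![\theta]\!]^W.$$

So $[\![\theta]\!]^W$ meets $[N',\omega)$, and therefore contains it. The valuations $V$ and $W$ agree on $[0,i)$, and $\mathsf b$ does not occur in $\theta$. By Proposition 1, the sets $[\![\theta]\!]^V$ and $[\![\theta]\!]^W$ also agree on $[0,i)$. Hence $[N',i)\subseteq[\![\varphi]\!]^V$.

This proves Lemma 3, and with it Theorem 2. ∎
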